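\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cM}{\mathcal{M}\textnormal{f}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rt}{rt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Flat families by piecewise quasi-stable ideals]{Flat families by piecewise quasi-stable ideals and the exact range of marked reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a monomial ideal in $S=K[x_0,\ldots,x_n]$. The marked family $\cM(J)$ consists of the homogeneous ideals $I$ for which the terms outside $J$ form a basis of $S/I$. For $J$ strongly stable, Cioffi and Roggero described $\cM(J)$ by a polynomial reduction that needs no term order, and their theory has since been extended to quasi-stable ideals. We determine all the monomial ideals for which such a reduction exists. They are characterized by a condition on their standard pairs, and their associated primes need not form a chain. For all of them we prove a finite Buchberger-like criterion, we show that $\cM(J)$ is an affine scheme of finite type with explicit homogeneous equations and a flat universal family, and we prove that $\reg(I)\leq\reg(J)$ on $\cM(J)$. We also determine when the minimal generators of $J$ suffice for the reduction. In that case the graded Betti numbers of $J$ bound those of every $I\in\cM(J)$.
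\end{abstract}

\maketitle

\section*{Introduction}

Let $J$ be a monomial ideal in $S=K[x_0,\ldots,x_n]$, with minimal monomial basis $B_J$, and let $\cN(J)$ be the set of terms outside $J$. We study the family $\cM(J)$ of the homogeneous ideals $I$ such that $\cN(J)$ is a basis of $S/I$. For $J$ strongly stable, Cioffi and Roggero attach to each term of $B_J$ a polynomial with that head term and with tail supported on $\cN(J)$. They show that, whatever the coefficients, these polynomials rewrite every element of $S$ as a combination of $\cN(J)$ \cite[Theorem 2.2]{CR}. From this they derive a Buchberger-like criterion \cite[Theorem 3.12]{CR} and their main result: $\cM(J)$ is an affine scheme with explicit $\mathbb Z^{n+1}$-homogeneous equations, the family is flat at $J$, and $\reg(I)\leq\reg(J)$ for all its members \cite[Theorems 4.1 and 4.5, Proposition 4.6]{CR}.

Lella and Roggero \cite{LR} made the construction functorial and proved a persistence theorem for it. Ceria, Mora and Roggero \cite{CMR1} extended it to quasi-stable ideals, replacing $B_J$ by the Pommaret basis, which equals $B_J$ exactly when $J$ is stable. Albert, Bertone, Roggero and Seiler \cite{ABRS} treated quasi-stable modules and bounded regularity and Betti numbers; see also \cite{BCL}. Reductions that do not come from a term order are studied in general in \cite{CMR2}. By \cite{RS}, they can terminate only if the reduction steps are restricted.

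In this paper we find the exact range of this method. Call a finite set $B$ of terms of $J$ \emph{reducing} if there is a rule, independent of the coefficients, by which polynomials with heads in $B$ and homogeneous tails on $\cN(J)$ rewrite everything in finitely many steps. Equivalently, reduced forms exist modulo marked sets in free modules of every rank. We define two combinatorial classes of ideals (Definition \ref{def:pqs}) and prove that \emph{$J$ has a reducing set if and only if it is piecewise quasi-stable}, and that \emph{$B_J$ is reducing if and only if $J$ is piecewise stable} (Theorem \ref{thm:range} and Corollary \ref{cor:minimal}). We then prove that \emph{the main result of \cite{CR} holds for every piecewise quasi-stable ideal} (Theorems \ref{thm:criterion}, \ref{thm:scheme} and \ref{thm:betti}). For these ideals the order of the variables may change with the degree. A small example is $(s^2,st,sy,t^4,t^3z)$, which is piecewise stable but is not quasi-stable in any coordinates.

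In section 1 we describe the obstructions to reduction, which we call traps. In section 2 we introduce the two classes and prove the existence of reduced forms. In section 3 we prove the converse; it is enough to test a single degree. Section 4 contains the Buchberger-like criterion. Its proof in \cite{CR} uses an order compatible with multiplication, which we do not have. Instead we undo the changes of order, one at a time, by linear changes of two variables. In section 5 we construct the scheme $\cM(J)$ and bound regularity and Betti numbers.

In section 6 and in the Appendix we ask whether marked sets of rank one already force our condition. They do when $J$ is generated in one degree and $K$ is algebraically closed (Theorem \ref{thm:rankone}), but not in general. Accordingly, our classification is of the ideals that admit a reduction. We do not claim to classify those for which $\cM(J)$ is of finite type.

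\section{Marked sets, reducing sets and traps}

In this section we turn the existence of reduced forms into a combinatorial property.

Let $X=\{x_0,\ldots,x_n\}$. For $V\subseteq X$ we write $\T(V)$ for the set of terms in the variables $V$, and $|\gamma|$ is the degree of a term $\gamma$. Throughout, $J\neq S$ is a monomial ideal, $\cN=\cN(J)$, and $J_{\leq e}$ is the ideal generated by the terms of $J$ of degree at most $e$. All ideals are homogeneous. We say that $\cN$ \emph{spans} $S/I$ if it generates it as a vector space.

\begin{definition}
Let $B$ be a finite set of terms of $J$. A \emph{$B$-marked set of rank $r$} over a commutative ring $A$ is a set $G\subseteq A[X]^r$ of elements
$$\alpha\mathbf e_i-\sum_{j=1}^r\ \sum_{\gamma\in\cN_{|\alpha|}}c_{\alpha i\gamma j}\,\gamma\mathbf e_j ,\qquad c_{\alpha i\gamma j}\in A,$$
one for each $\alpha\in B$ and $1\leq i\leq r$. The set $B$ is \emph{reducing} if, for every $r$ and every such $G$ over $K$, the elements $\gamma\mathbf e_j$ with $\gamma\in\cN$ span $S^r/(G)$. A $B$-marked set $G=\{f_\alpha\}$ of rank one is a \emph{marked basis} if $A[X]=(G)\oplus\langle\cN\rangle$.
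\end{definition}

The $J$-marked sets of \cite{CR} are the $B_J$-marked sets of rank one.

\begin{definition}
A \emph{rewriting rule} for $B$ consists of a factorization $\beta=\delta_\beta\alpha_\beta$, with $\alpha_\beta\in B$, of every term $\beta\in J$, and of a total order on the terms of each $J_m$, such that for all $\gamma\in\cN_{|\alpha_\beta|}$ the term $\delta_\beta\gamma$ lies in $\cN$ or precedes $\beta$.

Let $E$ be a non-empty set of terms of $J_m$. A term $\delta$ is \emph{caught} by $E$ if $\delta\gamma\in E$ for some $\gamma\in\cN$. We call $E$ a \emph{$B$-trap} if $\delta$ is caught whenever $\delta\alpha\in E$ with $\alpha\in B$. We call $E$ a \emph{trap} of degree $m$ if every divisor $\delta\neq1$ of an element of $E$ is caught.
\end{definition}

A trap whose degree exceeds the degrees of all the terms of $B$ is a $B$-trap.

\begin{proposition}\label{prop:trap}
The following conditions are equivalent:

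(i) $B$ is reducing;

(ii) there is no $B$-trap;

(iii) there is a rewriting rule for $B$.

\noindent In particular, they do not depend on $K$, and they imply that $B$ generates $J$.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Let $E\subseteq J_m$ be a $B$-trap. Let $M$ be the vector space with a basis element $[\delta]$ of degree $m-|\delta|$ for each divisor $\delta$ of an element of $E$. A term $\theta$ acts by $\theta[\delta]=[\delta/\theta]$ if $\theta\mid\delta$, and by zero otherwise. The $S$-module $M$ is generated by the $[\beta]$ with $\beta\in E$. For $\alpha\in B$, the element $\alpha[\beta]$ is zero or equals $[\delta]=\gamma[\delta\gamma]$, where $\gamma\in\cN$ and $\delta\gamma\in E$. So the kernel of $S^{|E|}\to M$ contains a $B$-marked set. But $\cN_m$ kills all the generators, whereas $M_m\neq0$.

(ii)$\Rightarrow$(iii). We list the terms of $J_m$ one at a time. The set $E$ of those not yet listed is not a $B$-trap. Hence it contains some $\beta=\delta\alpha$ with $\alpha\in B$ and $\delta\cN\cap E=\emptyset$. We list $\beta$ next, with this factorization.

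(iii)$\Rightarrow$(i). Modulo $G$, the element $\beta\mathbf e_i$ is a combination of the $\delta_\beta\gamma\mathbf e_j$. Use induction along the order.
\end{proof}

\begin{lemma}\label{lem:onedegree}
Suppose that there is no trap of degree $m$. If $\cN$ spans $S/I$ in all degrees less than $m$, then it spans $S/I$ in degree $m$.
\end{lemma}

\begin{proof}
Let $E$ be the set of terms of degree $m$ outside $I+\langle\cN\rangle$. If $\delta\theta\in E$ and $\delta\neq1$, then $\theta\in I+\langle\cN\rangle$, so $\delta\gamma\in E$ for some $\gamma\in\cN$. Thus $E$ is empty or a trap.
\end{proof}

\section{Piecewise quasi-stable ideals and reduced forms}

In this section we introduce our two classes of ideals and construct reducing sets.

For $\gamma\in\cN$ let
$$Y(\gamma)=\{x\in X:\ \gamma x^k\in\cN\text{ for all }k\geq 0\}.$$
A \emph{root} is a term $u\in\cN$ that is divisible by no variable of $Y(u)$. For $V\subseteq X$, a \emph{$V$-root} is a root $u\in\T(V)$. It is \emph{bounded} if $Y(u)\cap V=\emptyset$, and \emph{unbounded} otherwise.

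\begin{definition}\label{def:pqs}
The ideal $J$ is \emph{piecewise quasi-stable} if the following conditions hold.
\begin{itemize}
\item[(P1)] $\gamma\,\T(Y(\gamma))\subseteq\cN$ for every $\gamma\in\cN$.
\item[(P2)] Let $\emptyset\neq V\subseteq X$, and let $a<b$ be integers such that there is a bounded $V$-root of every degree $j$ with $a<j<b$. Then some variable of $V$ lies in $Y(u)$ for all unbounded $V$-roots $u$ with $a\leq|u|\leq b$.
\end{itemize}
It is \emph{piecewise stable} if, for every $e\geq1$, the ideal $J_{\leq e}$ is piecewise quasi-stable and $\reg(S/J_{\leq e})<e$.
\end{definition}

Condition (P1) says that every $J:\gamma$ has a prime radical. When it holds, the pairs $(u,Y(u))$, with $u$ a root, are the standard pairs of \cite{STV}. Part (iv) of the next lemma shows that piecewise stability is also a combinatorial condition.

\begin{lemma}\label{lem:roots}
Assume (P1).

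(i) Every $\gamma\in\cN$ is uniquely a product $u\delta$, where $u=\rt(\gamma)$ is a root and $\delta\in\T(Y(u))$. Moreover $Y(\gamma)=Y(u)$.

(ii) If $\gamma\mid\gamma'$ in $\cN$, then $Y(\gamma')\subseteq Y(\gamma)$ and $\rt(\gamma)\mid\rt(\gamma')$. If $u$ is a root, every element of $\cN\cap u\,\T(X\setminus Y(u))$ is a root.

(iii) If $u\mid u'$ are roots and $|u|\leq j\leq|u'|$, there is a root $v$ of degree $j$ with $u\mid v\mid u'$.

(iv) There are finitely many roots, and their largest degree is $\reg(S/J)$.
\end{lemma}

\begin{proof}
Clearly $Y$ can only shrink on passing to a multiple. By (P1), $Y(\gamma\delta)=Y(\gamma)$ for $\delta\in\T(Y(\gamma))$. So $\rt(\gamma)$ is obtained from $\gamma$ by deleting the variables of $Y(\gamma)$, and (i) and (ii) follow. In (iii), if $u\neq u'$, then by (i) some $x\notin Y(u)$ divides $u'/u$. The term $ux$ is a root, and we iterate.

For (iv), if the exponent of $x$ in $\gamma$ is at least its exponent in every term of $B_J$, then $x\in Y(\gamma)$. This gives finiteness. The terms $\gamma$ with $|Y(\gamma)|\leq i$ span a submodule $D_i$ of $S/J$. Filter $D_i/D_{i-1}$ by the degree of the root. The factors are direct sums of the modules $K[Y(u)](-|u|)$ with $|Y(u)|=i$. Each of these has local cohomology only in cohomological degree $i$, with top degree $|u|-i$. Hence $H^i_{\mathfrak m}(S/J)=H^i_{\mathfrak m}(D_i/D_{i-1})$, and the formula follows.
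\end{proof}

\begin{example}\label{ex:qs}
A monomial ideal is quasi-stable if and only if its associated primes have the form $(x_i,\ldots,x_n)$ (see \cite{Se}). Then (P1) holds and every $Y(\gamma)$ is an initial segment of $X$, so the least variable of $V$ satisfies (P2). Thus quasi-stable ideals are piecewise quasi-stable. If $J$ is stable, so is $J_{\leq e}$, and $\reg(S/J_{\leq e})<e$ by \cite{EK}. Thus stable ideals are piecewise stable.
\end{example}

\begin{example}\label{ex:new}
Write $X=\{s,t\}\sqcup W$ and choose \emph{arbitrary} subsets $Y_0,\ldots,Y_r$ of $W$, with $r\geq1$. Put
$$u_i=s^{r-i}t^{3i},\qquad P_i=(X\setminus Y_i),\qquad J=P_0u_0+\cdots+P_ru_r .$$
Then $J$ is piecewise stable. Indeed, a non-zero $J_{\leq e}$ equals $P_0u_0+\cdots+P_ku_k$, with $|u_k|<e$. The terms outside it are those of the sets $u_i\T(Y_i)$, $i\leq k$, and those outside the stable ideal $L=(u_0,\ldots,u_k)$. So (P1) holds. The roots are $u_0,\ldots,u_k$, with $Y(u_i)=Y_i$, and the roots $v$ of $L$, with $|v|<|u_k|$ and $Y(v)\in\{W,W\cup\{t\}\}$. If $V\subseteq\{s,t\}$, then (P2) is clear. Otherwise the bounded $V$-roots are among the $u_i$, whose degrees differ by at least $2$. An interval $[a,b]$ as in (P2) then contains at most one of these degrees, and (P2) follows.

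Each $P_i=J:u_i$ is an associated prime of $J$. Unless the $Y_i$ form a chain, $J$ is therefore not quasi-stable in any coordinates. The ideal in the Introduction is the case $W=\{y,z\}$, $r=1$, $Y_0=\{z\}$, $Y_1=\{y\}$.
\end{example}

We now replace the fixed order of the variables by one order for each degree.

\begin{definition}
Assume (P1) and let $(<_j)_{j\geq0}$ be total orders on $X$. A variable $x$ is \emph{still} at $j$ if the set of variables smaller than $x$ is the same for $<_j$ and $<_{j+1}$. A \emph{pivot} of a root $u$ of degree $e$ is a variable $x\notin Y(u)$ such that $x\leq_e x'$ for every variable $x'$ dividing $u$. The orders form a \emph{schedule} for $J$ if, for every root $u$ of degree $e$, the set $Y(u)$ is an initial segment for both $<_e$ and $<_{e+1}$, and every pivot of $u$ is still at $e$.
\end{definition}

\begin{lemma}\label{lem:schedule}
Every piecewise quasi-stable ideal has a schedule.
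\end{lemma}

\begin{proof}
For $\emptyset\neq V\subseteq X$, divide $\mathbb N$ into finite intervals by putting $j$ and $j+1$ together exactly when there is a bounded $V$-root of degree $j$. For each interval $[p,q]$ choose a variable given by (P2) with $a=p-1$ and $b=q$, and call it $c(V,j)$ for all $j\in[p,q]$. To list the variables increasingly for $<_j$, start from $V=X$ and repeatedly remove $c(V,j)$ from $V$.

Let $u$ be a root of degree $e$ and let $j\in\{e,e+1\}$. As long as $V\supsetneq X\setminus Y(u)$, the term $u$ is an unbounded $V$-root with degree in $[p-1,q]$, so the removed variable lies in $Y(u)$. Hence both lists begin with $Y(u)$. From then on, as long as $u\in\T(V)$, it is a bounded $V$-root, so $c(V,e)=c(V,e+1)$. The variables removed in these steps are the pivots of $u$.
\end{proof}

Given a schedule, we choose rational numbers $\rho(x,j)$ such that $\rho(\cdot,j)$ is strictly increasing for $<_j$ and
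\begin{equation}\label{eq:rho}
\rho(x,j)\leq\rho(x,j+1),\quad\text{with equality if $x$ is still at $j$.}
\end{equation}
This can be done by induction on $j$. The variables that are still at $j$ cut the others into blocks, which are the same sets for $<_j$ and $<_{j+1}$. In each block we assign new values that lie above all the old values of that block and below the value of the next still variable, if there is one.

Fix a degree $m$. For a term $\delta$ with $|\delta|\leq m$ put $\tau(\delta)=m-|\delta|$. The \emph{weight} of $\delta$ is the multiset of the numbers $\rho(x,\tau(\delta))$, where $x$ runs over the variables of $\delta$ with multiplicity. We use the multiset order of \cite{DM}: of two weights, the smaller is the one with the smaller multiplicity at the largest number where they differ.

\begin{lemma}\label{lem:exchange}
Let $\gamma\in\cN$ and $\delta\notin\T(Y(\gamma))$, with $|\delta\gamma|=m$. Then $\delta\gamma$ has a divisor $\delta'$ of smaller weight than $\delta$ such that either $\tau(\delta')\leq\tau(\delta)$, or $\gamma$ is a root and $\delta'=\delta/x$ for a pivot $x$ of $\gamma$.
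\end{lemma}

\begin{proof}
Let $j=|\gamma|=\tau(\delta)$ and $u=\rt(\gamma)$, and let $x\notin Y(u)$ divide $\delta$.

Suppose that $\gamma\neq u$. Put $\delta'=(\delta/x)(\gamma/u)$, so that $j'=\tau(\delta')=|u|+1\leq j$. By \eqref{eq:rho}, the numbers attached to the variables of $\delta/x$ do not increase. Each variable $y$ of $\gamma/u$ lies in $Y(u)$, so $\rho(y,j')<\rho(x,j')\leq\rho(x,j)$. Hence the weight decreases.

Suppose that $\gamma=u$. If $x'<_jx''$ for some variables $x'\mid u$ and $x''\mid\delta$, take $\delta'=\delta x'/x''$. Otherwise all the variables of $\delta$ outside $Y(u)$ are pivots of $u$, and we take $\delta'=\delta/x$. The pivots keep their numbers, and every $y\in Y(u)$ has $\rho(y,j+1)<\rho(x,j+1)=\rho(x,j)$. So one entry $\rho(x,j)$ disappears and all the new entries are smaller than it.
\end{proof}

\begin{theorem}{\rm (Existence of reduced forms)}\label{thm:exist}
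If $J$ satisfies (P1) and has a schedule, then
$$B=\{xu\in J:\ u\text{ is a root and $x$ is a pivot of }u\}$$
is reducing. Its terms have degree at most $\reg(S/J)+1$.
\end{theorem}

\begin{proof}
Let $G$ be a $B$-marked set of rank $r$ and $M=S^r/(G)$. We show that $M_m=\langle\cN_m\rangle M_0$ by induction on $m$, the case $m=0$ being clear. For $m>0$ it is enough to prove that $\delta M_{\tau(\delta)}\subseteq\langle\cN_m\rangle M_0$ for every $\delta\neq1$ of degree at most $m$. There are finitely many such $\delta$, and we use induction on the weight.

Since $\tau(\delta)<m$, we need only consider $\delta\gamma M_0$ with $\gamma\in\cN_{\tau(\delta)}$. If $\delta\in\T(Y(\gamma))$, then $\delta\gamma\in\cN$. Otherwise take $\delta'$ as in Lemma \ref{lem:exchange}. If $\delta'\neq1$, then $\delta\gamma M_0\subseteq\delta'M_{\tau(\delta')}$ and the induction applies. If $\delta'=1$, then $\delta$ is a pivot of the root $\gamma$, so $\delta\gamma\in\cN\cup B$. The degree bound is Lemma \ref{lem:roots}(iv).
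\end{proof}

\section{The ideals that admit a reduction}

In this section we prove the converse of Theorem \ref{thm:exist}. We need Green's crystallization principle, in the following form \cite[Proposition 2.28]{Gr}, \cite{BS}. In characteristic zero, if an ideal is generated in degrees at most $d$ and its reverse lexicographic generic initial ideal has no minimal generator of degree $d+1$, then the ideal is $d$-regular.

\begin{lemma}\label{lem:P1}
If (P1) fails, there are variables $y\neq z$ and a term $w\in\T(X\setminus\{y,z\})$ such that $J^w:=(J:w)\cap K[y,z]$ is non-zero and contained in $(yz)$, while $J^{w'}=0$ for every proper divisor $w'$ of $w$.
\end{lemma}

\begin{proof}
Take $\gamma\in\cN$ and $\delta\in\T(Y(\gamma))$ with $\gamma\delta\in J$, where $\delta$ involves as few variables as possible. It involves at least two, say $y$ and $z$. Let $w$ be obtained from $\gamma\delta$ by setting $y=z=1$, so that $J^w\neq0$. If $wy^k\in J$, we could delete $z$ from $\delta y^k$, against minimality. Likewise $wz^k\notin J$. Hence $J^w\subseteq(yz)$. Finally replace $w$ by a minimal divisor with $J^w\neq0$.
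\end{proof}

\begin{theorem}{\rm (Range of the reduction)}\label{thm:range}
Let $J\neq0$ be generated in degrees at most $d$. The following conditions are equivalent:

(i) $J$ has a reducing set whose terms have degree at most $d$;

(ii) there is no trap of degree $d+1$;

(iii) $J$ is piecewise quasi-stable and $\reg(J)\leq d$.

\noindent In particular, $J$ has a reducing set if and only if it is piecewise quasi-stable.
\end{theorem}

\begin{proof}
Lemma \ref{lem:schedule} and Theorem \ref{thm:exist} give (iii)$\Rightarrow$(i), and Proposition \ref{prop:trap} gives (i)$\Rightarrow$(ii). Assume (ii) and put $m=d+1$.

\smallskip
\emph{Step 1: (P1) holds.} Otherwise take $y,z,w$ as in Lemma \ref{lem:P1}, and let $E=J_m\cap w\,\T(\{y,z\})$. By the minimality of $w$, some term of $B_J$ lies in $w\,\T(\{y,z\})$, so $E\neq\emptyset$. Let $\delta\neq1$ divide $\beta\in E$. If $\delta$ involves a variable other than $y$ and $z$, then $\beta/\delta\in\cN$. If not, we may suppose that $y\mid\delta$, and that $\beta$ has the least exponent of $y$ among the multiples of $\delta$ in $E$. If $\beta/\delta$ were in $J$, it would be divisible by $y$, and $\beta z/y$ would be a multiple of both $\delta$ and $\beta/\delta$. This contradicts the choice of $\beta$. So $\delta$ is caught in all cases, and $E$ is a trap.

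\smallskip
\emph{Step 2: $\reg(J)\leq d$.} By Lemma \ref{lem:roots}(iv) we may take $K=\mathbb Q$. Let $J^*=\operatorname{in}(gJ)$ be the reverse lexicographic generic initial ideal, so that $S_j=gJ_j\oplus\langle\cN(J^*)_j\rangle$. For the apolarity inner product on $S_j$, distinct terms are orthogonal and the adjoint of $g$ is its transpose $g^T$. Taking orthogonal complements and then applying $g^T$, we get
\begin{equation}\label{eq:dual}
S_j=\langle\cN_j\rangle\oplus g^TJ^*_j\qquad\text{for every }j.
\end{equation}
Thus $\cN$ spans $S/g^T(J^*_{\leq d})$ in degrees at most $d$, and also in degree $d+1$ by Lemma \ref{lem:onedegree}. Comparing dimensions, $J^*$ has no minimal generator of degree $d+1$, and crystallization applies. In particular, all roots have degree less than $d$.

\smallskip
\emph{Step 3: (P2) holds.} Otherwise choose $(V,a,b)$ violating (P2) with $a$ as large as possible. Then any two roots $v,v'$ of the same degree $j>a$ have comparable sets $Y(v)$ and $Y(v')$. Indeed, if they did not, $(X\setminus(Y(v)\cap Y(v')),j,j+1)$ would violate (P2).

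Call an unbounded $V$-root \emph{maximal} if it divides no other unbounded $V$-root. Let $E$ be the union of the following sets, where $v$ runs over the $V$-roots of degree at least $a$:
\begin{align*}
E_v&=\{\beta\in v\,\T(V\setminus Y(v)):\ |\beta|=m\},\\
E'_v&=\{\beta\in v\,\T(V)\setminus v\,\T(Y(v)):\ |\beta|=m\}\qquad\text{(only for $v$ maximal).}
\end{align*}
No root has degree $m$, so $E_v\subseteq J$ by Lemma \ref{lem:roots}(ii). If $\beta\in E'_v$ were in $\cN$, it would not be a root, so $\rt(\beta)$ would be an unbounded $V$-root and a proper multiple of $v$. Hence $E\subseteq J$. Since (P2) fails,
\begin{equation}\label{eq:cover}
\text{each $x\in V$ lies outside $Y(u)$ for some unbounded $V$-root $u$ with $a\leq|u|\leq b$.}
\end{equation}
In particular $E\neq\emptyset$. We show that $E$ is a trap. Let $\delta\neq1$ divide a term $\beta$ of $E_v$ or $E'_v$, and put $j=m-|\delta|$.

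Suppose that $j\leq|v|$. The term $v/\gcd(v,\delta)$ divides $\beta/\delta$, so it has a multiple $\gamma$ of degree $j$ that divides $v$. Then $\gamma\in\cN$ and $v\mid\delta\gamma$. Moreover, the degree of $\delta\gamma$ in the variables outside $Y(v)$ is at least that of $\beta$. So $\delta\gamma$ lies in the same set $E_v$ or $E'_v$ as $\beta$.

Suppose that $j>|v|$, so that $j>a$. If $\delta\in\T(V\setminus Y(v'))$ for some $V$-root $v'$ of degree $j$, then $\delta v'\in E_{v'}$. Assume that there is no such $v'$. Then there is no bounded $V$-root of degree $j$, so $j\geq b$. By comparability, some variable $x$ of $\delta$ lies in $Y(v')$ for all $V$-roots $v'$ of degree $j$. Take $u$ as in \eqref{eq:cover} and a maximal unbounded $V$-root $u'$ divisible by $u$. If $|u'|\geq j$, Lemma \ref{lem:roots}(iii) gives a $V$-root $v'$ of degree $j$ with $x\notin Y(v')$, which is impossible. So $|u'|<j$. For $y\in Y(u')\cap V$, the term $\gamma=u'y^{j-|u'|}$ lies in $\cN$, and $\delta\gamma\in E'_{u'}$ because $x\notin Y(u')$.

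Thus $E$ is a trap of degree $d+1$, against (ii).
\end{proof}

\begin{corollary}\label{cor:minimal}
The set $B_J$ is reducing if and only if $J$ is piecewise stable.
\end{corollary}

\begin{proof}
A trap of degree $e+1$ for $J_{\leq e}$ contains no term of $B_J$, so it is a $B_J$-trap for $J$. Hence, if $B_J$ is reducing, every non-zero $J_{\leq e}$ satisfies Theorem \ref{thm:range}(ii) with $d=e$.

Conversely, let $J$ be piecewise stable, $G$ a $B_J$-marked set and $M=S^r/(G)$. Suppose that $M_j=\langle\cN_j\rangle M_0$ for $j\leq e$. Then $(G)$ contains a marked set on a reducing set of $J_{\leq e}$, since such a set can be chosen in degrees at most $e$. So $M_{e+1}=\langle\cN(J_{\leq e})_{e+1}\rangle M_0$. Every term of $\cN(J_{\leq e})_{e+1}$ lies in $\cN\cup B_J$, hence $M_{e+1}=\langle\cN_{e+1}\rangle M_0$.
\end{proof}

\section{Linear sections and a Buchberger-like criterion}

In this section we show that marked bases can be recognized in finitely many degrees. The main step is to make the least variable of a schedule independent of the degree.

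\begin{lemma}\label{lem:uncross}
Let $K$ be infinite. Suppose that $J$ satisfies (P1), has a schedule, and has only roots of degree less than $d$. There is a monomial ideal $\tilde J$ with these three properties and with the Hilbert function of $J$ such that:

(i) all the orders in its schedule have the same least variable;

(ii) whenever $\cN$ spans $S/I$, the set $\cN(\tilde J)$ spans $S/gI$ for some linear change of coordinates $g$.
\end{lemma}

\begin{proof}
We may suppose that $<_j$ is constant for $j\geq d$. The least variable then changes finitely many times, and it is enough to remove one change. Let $z$ be least for $<_e$, let $y\neq z$ be least for $<_{e+1}$, and let $\sigma$ exchange $y$ and $z$. A root $u$ of degree $e$ has $Y(u)\neq\emptyset$, for otherwise $z$ would be a pivot of $u$, and $z$ is not still at $e$. Hence $y,z\in Y(u)$.

\smallskip
\emph{The new ideal.} Let $\cN^0=\{\gamma\in\cN: y,z\in Y(\gamma)\}$. Divide the other terms of $\cN$ into $\cN^-$ and $\cN^+$, according as their root has degree less or greater than $e$. All roots of degree $e$ lie in $\cN^0$. So, by Lemma \ref{lem:roots}(ii) and (iii), a multiple in $\cN$ of a term of $\cN^\pm$ is again in $\cN^\pm$. Thus $\cN^0\cup\cN^-$ and $\cN^0\cup\cN^+$ are closed under division. Using also Lemma \ref{lem:roots}(i), every $\gamma\in\cN$ lies in the same part as the term $\gamma^\circ$ obtained by setting $y=z=1$, and $\sigma\cN^0=\cN^0$. Therefore
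$$\cN^0\sqcup\cN^-\sqcup\sigma\cN^+=\cN(J^\sigma)$$
for a monomial ideal $J^\sigma$ with the Hilbert function of $J$.

For $\gamma\in\cN^-$, the set $Y(\gamma)$ is the same for $J$ and $J^\sigma$, because the multiples of $\gamma$ outside either ideal are those in $\cN^-$. Likewise, for $\gamma\in\cN^+$, the term $\sigma\gamma$ receives the set $\sigma Y(\gamma)$. For $\gamma\in\cN^0$ the set $Y(\gamma)$ is unchanged, because $\gamma\,\T(Y(\gamma))\subseteq\cN^0$, $\cN(J^\sigma)\subseteq\cN\cup\sigma\cN$ and $\sigma Y(\sigma\gamma)=Y(\gamma)$. So $J^\sigma$ satisfies (P1), and its pairs $(u,Y(u))$ are those of $J$, transformed by $\sigma$ when $|u|>e$.

Keep the orders $<_j$ for $j\leq e$ and transform them by $\sigma$ for $j>e$. This is a schedule for $J^\sigma$: only the roots $u$ of degree $e$ need checking, and for them $y,z\in Y(u)$. Its least variable changes one time fewer.

\smallskip
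\emph{A submodule.} Suppose that $\cN$ spans $M=S/I$, and let $R\subseteq M$ be the span of $\cN^0\cup\cN^-$. We show that $R$ is a $K[y,z]$-submodule. Fix $m$ and use the weights of the schedule of $J$. We claim that
\begin{equation}\label{eq:claim}
\delta M_{\tau(\delta)}\subseteq R\quad\text{if $\tau(\delta)\leq e$ and no entry of the weight of $\delta$ exceeds $\rho(y,e)$.}
\end{equation}
Use induction on the weight, and let $\gamma\in\cN_{\tau(\delta)}$. If $\delta\in\T(Y(\gamma))$, then $\delta\gamma\in\cN$ has a root of degree at most $e$, so it lies in $R$. Otherwise take $\delta'$ as in Lemma \ref{lem:exchange}. A pivot $x$ of a root of degree $e$ has $\rho(x,e)>\rho(y,e)$, so the second alternative of that lemma cannot occur when $\tau(\delta)=e$. Hence $\tau(\delta')\leq e$, and the induction applies to $\delta'$. This proves \eqref{eq:claim}.

Now let $x\in\{y,z\}$ and $\gamma=u\delta\in\cN^0\cup\cN^-$, with $u=\rt(\gamma)$. If $x\in Y(u)$, then $x\gamma$ lies in the same part as $\gamma$. If not, then $|u|+1\leq e$, and every variable $x'$ of $\delta$ satisfies
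$$\rho(x',|u|+1)<\rho(x,|u|+1)\leq\rho(x,e)\leq\rho(y,e).$$
By \eqref{eq:claim} with $m=|\gamma|+1$, we get $x\gamma\in\delta M_{|u|+1}\subseteq R$.

\smallskip
\emph{The change of coordinates.} Let $g\in GL_2(K)$ act on $\langle y,z\rangle$ and fix the other variables. For $\gamma\in\cN^0\cup\cN^-$ we have $g\gamma\in K[y,z]\gamma^\circ\subseteq R$. Consider two open conditions on $g$, in degrees at most $d$: that $g(\cN^0\cup\cN^-)$ spans $R$, and that $g\sigma\cN^+$ spans $M/R$. The first holds for $g=1$ and the second for $g=\sigma$, so both hold for some $g$. Then $\cN(J^\sigma)$ spans $S/g^{-1}I$ in degrees at most $d$. By Theorem \ref{thm:exist}, applied to $J^\sigma$, it spans in all degrees.
\end{proof}

\begin{proposition}\label{prop:sections}
Under the hypotheses of Lemma \ref{lem:uncross}, there are functions $h_0,\ldots,h_{n+1}$ on the integers $j\geq d$ such that
\begin{equation}\label{eq:h}
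h_0(j)=|\cN_j|,\qquad h_{n+1}(j)=0,\qquad h_k(j+1)=h_k(j)+h_{k+1}(j+1),
\end{equation}
and with the following property. Whenever $\cN$ spans $S/I$, there is a basis $l_0,\ldots,l_n$ of $S_1$ such that $\dim(S/(I,l_0,\ldots,l_{k-1}))_j\leq h_k(j)$ for all $k$ and all $j\geq d$.
\end{proposition}

\begin{proof}
We use induction on the number of variables. With no variables the claim is trivial, since $d\geq1$. By Lemma \ref{lem:uncross} we may assume that all the orders have the same least variable $z$. Put $S'=K[X\setminus\{z\}]$ and $J'=J\cap S'$. The ideal $J'$ satisfies (P1), its roots are the roots $u$ of $J$ not divisible by $z$, with the sets $Y(u)\setminus\{z\}$, and the restricted orders form a schedule for it. Moreover $\cN(J')$ spans $S/(I,z)$.

For $j\geq d$, a term $\gamma\in\cN_j$ is not a root. So $Y(\gamma)$ is a non-empty initial segment and contains $z$. Hence $\cN_{j+1}=z\cN_j\sqcup\cN(J')_{j+1}$. Take $l_0=z$ and apply the induction to $J'$.
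\end{proof}

The second half of the next proof follows the argument of Bayer and Stillman \cite{BS} for their regularity criterion.

\begin{proposition}{\rm (Persistence)}\label{prop:persist}
Let $J\neq0$ be piecewise quasi-stable and $d\geq\reg(J)$. Let $I$ be generated in degrees at most $d$. If $\cN$ spans $S/I$ and $\cN_{d+1}$ is a basis of $(S/I)_{d+1}$, then $\reg(I)\leq d$ and $\cN_j$ is a basis of $(S/I)_j$ for every $j\geq d$.
\end{proposition}

\begin{proof}
We may assume that $K$ is infinite. With the notation of Proposition \ref{prop:sections}, put $I^{(k)}=(I,l_0,\ldots,l_{k-1})$ and $M^{(k)}=S/I^{(k)}$. Then
$$\dim M^{(k)}_{d+1}=\dim l_kM^{(k)}_d+\dim M^{(k+1)}_{d+1}\leq h_k(d)+h_{k+1}(d+1)=h_k(d+1).$$
Equality holds for $k=0$, hence successively for all $k$. So $\dim M^{(k)}_d=h_k(d)$ and $l_k$ is injective on $M^{(k)}_d$.

We show by descending induction that $I^{(k)}$ is $d$-regular. This is clear for $k=n+1$. If $I^{(k+1)}$ is $d$-regular, the exact sequence
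$$0\to(I^{(k)}:l_k)(-1)\to I^{(k)}\oplus S(-1)\to I^{(k+1)}\to0$$
shows that $I^{(k)}:l_k$ is generated in degrees at most $d$. It agrees with $I^{(k)}$ in degree $d$, so $l_k$ is injective on $M^{(k)}$ in all degrees $j\geq d$. If a linear form $l$ has an annihilator of finite length in a finitely generated graded module $M$, then $\reg M=\max\{\reg(0:_Ml),\reg(M/lM)\}$ \cite[Proposition 20.20]{Ei}. Hence $\reg M^{(k)}\leq d-1$.

Finally, by injectivity the numbers $\dim M^{(k)}_j$ satisfy the recursion in \eqref{eq:h}. They equal $h_k(j)$ for $j=d$, hence for all $j\geq d$.
\end{proof}

From now on let $J\neq0$ be piecewise quasi-stable. Fix a reducing set $B$ and a rewriting rule for it, and let $d$ be the largest degree of a term of $B$. By Theorem \ref{thm:range} we have $d\geq\reg(J)$, and $B$ can be chosen with $d=\reg(J)$.

Let $G=\{f_\alpha\}$ be a $B$-marked set of rank one over a commutative ring $A$. As in \cite{CR}, we select one multiple for each head term and put $V_m=\{\delta_\beta f_{\alpha_\beta}:\beta\text{ a term of }J_m\}$. The coefficients of the terms of $J_m$ in these polynomials form a unitriangular matrix. Hence $A[X]_m=\langle V_m\rangle\oplus\langle\cN_m\rangle$. We denote by $\overline f$ the second component of $f\in A[X]_m$. It is computed in at most $\dim J_m$ reduction steps, and it commutes with every change of the ring $A$.

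\begin{theorem}{\rm (Buchberger-like criterion)}\label{thm:criterion}
The set $G$ is a marked basis if and only if $\overline{\delta f_\alpha}=0$ for every $\alpha\in B$ and every term $\delta$ with $|\delta\alpha|\leq d+1$.
\end{theorem}

\begin{proof}
By the decomposition above, $G$ is a marked basis if and only if $\overline{\delta f_\alpha}=0$ for all $\delta$ and $\alpha$. Assume this in degrees at most $d+1$. Passing to the subring generated by the coefficients and localizing, we may suppose that $A$ is Noetherian and local, with residue field $k$.

Let $\varphi:\bigoplus_\alpha A[X](-|\alpha|)\to A[X]$ be the map given by $G$, with kernel $Z$ and cokernel $Q$. For $m\leq d+1$ the module $Q_m$ is free with basis $\cN_m$, so $Z_m$ maps onto $\ker(\varphi\otimes k)_m$. By Proposition \ref{prop:persist}, the ideal generated by $G$ over $k$ is $d$-regular and $\cN$ is a basis of $Q\otimes k$. Thus $\ker(\varphi\otimes k)$ is generated in degrees at most $d+1$, and $Z$ maps onto it in every degree. This means that $\operatorname{Tor}_1^A(Q_m,k)=0$ for all $m$. So $Q_m$ is free of rank $|\cN_m|$, and its generating set $\cN_m$ is a basis.
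\end{proof}

\begin{remark}
Subtracting from $\delta f_\alpha$ the element of $V_{|\delta\alpha|}$ with the same head term gives a multiple of an $S$-polynomial. So the criterion tests multiples of $S$-polynomials up to degree $d+1$, which is the bound of \cite{LR} for strongly stable ideals. For those ideals the $S$-polynomials themselves suffice \cite{CR}. We do not prove this refinement in our generality.
\end{remark}

\section{Marked families as affine schemes}

In this section we construct the marked scheme and compare its points with $J$. We keep $J$, $B$ and $d$ as above. For a commutative ring $A$, let $\cM(J)(A)$ be the set of homogeneous ideals $I$ with $A[X]=I\oplus\langle\cN\rangle$.

Consider the marked set $F_\alpha=\alpha-\sum_{\gamma\in\cN_{|\alpha|}}C_{\alpha\gamma}\gamma$, $\alpha\in B$, over the polynomial ring $\mathbb Z[C]$ in the finitely many variables $C_{\alpha\gamma}$. Let $\mathfrak R\subseteq\mathbb Z[C]$ be generated by the coefficients of the $\overline{\delta F_\alpha}$ with $|\delta\alpha|\leq d+1$. As in \cite{CR}, we grade $\mathbb Z[C]$ over $\mathbb Z^{n+1}$ by giving $C_{\alpha\gamma}$ the exponent vector of $\alpha/\gamma$.

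\begin{theorem}\label{thm:scheme}
Let $J\neq0$ be piecewise quasi-stable. An ideal belongs to $\cM(J)(A)$ if and only if it is generated by a $B$-marked basis, which is then unique. The functor $\cM(J)$ is represented by $\operatorname{Spec}\mathbb Z[C]/\mathfrak R$. The ideal $\mathfrak R$ is homogeneous and does not depend on the rewriting rule, and the universal family is flat at every point. If $J$ is piecewise stable, one can take $B=B_J$.
\end{theorem}

\begin{proof}
An ideal $I\in\cM(J)(A)$ contains a unique $B$-marked set $G$. Since $(G)\subseteq I$ and $(G)+\langle\cN\rangle=A[X]$, we get $I=(G)$. The converse holds by definition. By Theorem \ref{thm:criterion}, a homomorphism $\mathbb Z[C]\to A$ gives a marked basis exactly when it kills $\mathfrak R$. This proves representability and the independence of the rule. The universal quotient is free with basis $\cN$, hence flat. Finally, give each term of $X$ its exponent vector as degree. Then all the $\delta F_\alpha$ are homogeneous and every reduction step preserves homogeneity, so the generators of $\mathfrak R$ are homogeneous. The last assertion is Corollary \ref{cor:minimal}.
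\end{proof}

The idea of bounding Koszul homology by means of linear sections, which we use next, is well known; see \cite{CHH}.

\begin{theorem}\label{thm:betti}
Let $J\neq0$ be piecewise quasi-stable and $I\in\cM(J)(K)$. Then $\reg(I)\leq\reg(J)$. If $J$ is piecewise stable, then $\beta_{i,j}(I)\leq\beta_{i,j}(J)$ for all $i$ and $j$.
\end{theorem}

\begin{proof}
Choose $B$ with $d=\reg(J)$. By Theorem \ref{thm:scheme}, $I$ is generated in degrees at most $d$, and Proposition \ref{prop:persist} gives the first assertion.

For the second we may assume that $K$ is infinite. Put $\Lambda^i=\bigwedge^iS_1$. For a graded module $M$, let $\kappa_i(M,j)$ be the dimension of the cokernel of the Koszul map $\partial:\Lambda^{i+1}\otimes M_{j-1}\to\Lambda^i\otimes M_j$. For $i\geq1$,
\begin{equation}\label{eq:betti}
\beta_{i,i+j}(M)=\kappa_i(M,j)+\kappa_{i-1}(M,j+1)-\binom{n+1}{i-1}\dim M_{j+1}.
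\end{equation}
Since $I$ and $J$ have the same Hilbert function, it is enough to prove that $\kappa_i(S/I,e)\leq\kappa_i(S/J,e)$. The two sides agree if $i=0$ or $e=0$, so let $i,e\geq1$.

The set $\cN(J_{\leq e})$ contains $\cN$, so it spans $S/I$. Apply Proposition \ref{prop:sections} to $J_{\leq e}$, with $e$ in place of $d$. For $j\geq e$ put $\nu_0(j)=0$ and
$$\nu_i(j)=\sum_{0\leq k_1<\cdots<k_i\leq n}h_{k_1}(j).$$
Let $\omega=l_{k_1}\wedge\cdots\wedge l_{k_i}$ and $k<k_1$. The boundary $\partial(l_k\wedge\omega\otimes f)$ expresses $\omega\otimes l_kf$ in terms of wedge products with first index $k$. By induction on the first index, the cokernel is spanned by the $\omega\otimes f$, where $f$ runs over lifts of a basis of $(S/(I,l_0,\ldots,l_{k_1-1}))_e$. Hence $\kappa_i(S/I,e)\leq\nu_i(e)$.

On the other hand, \eqref{eq:h} gives $\nu_i(j)+\nu_{i-1}(j+1)=\binom{n+1}{i-1}h_0(j+1)$ for $j\geq e$. By \eqref{eq:betti}, the numbers $\kappa_i(S/J_{\leq e},j)$ satisfy the same recursion, because $\reg(S/J_{\leq e})<e$. They also vanish for $i=0$. Therefore $\nu_i(e)=\kappa_i(S/J_{\leq e},e)=\kappa_i(S/J,e)$.
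\end{proof}

\begin{remark}
The regularity bound fails for arbitrary monomial ideals. The proof of \eqref{eq:dual} works for every monomial ideal and every term order. So, over $\mathbb Q$, the family $\cM(J)$ contains a translate of each generic initial ideal of $J$. Take $J=(xy,z^2)\subset\mathbb Q[x,y,z]$, which has regularity $3$. It defines two double points, and a general projection embeds them in a line. Hence the lexicographic generic initial ideal has a minimal generator of degree $4$.
\end{remark}

\section{Marked sets of rank one}

In this section $J$ is again an arbitrary monomial ideal. We show that, if $J$ is generated in one degree, the marked sets of \cite{CR} already detect whether $B_J$ is reducing.

\begin{theorem}\label{thm:rankone}
Let $K$ be algebraically closed and let $J\neq0$ be generated in a single degree $d$. Then $\cN$ spans $S/(G)$ for every $B_J$-marked set $G$ of rank one if and only if $J$ is stable for some order of the variables.
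\end{theorem}

\begin{proof}
Sufficiency is known \cite{CMR1}, and it also follows from Corollary \ref{cor:minimal}. For necessity, the hypothesis says that
\begin{equation}\label{eq:hyp}
\text{if $\cN$ spans $S/I$ in degree $d$, then it spans $S/I$ in all degrees.}
\end{equation}
This property passes to $J\cap K[V]$ for every $V\subseteq X$, by adding the other variables to $I$. We write $p$ for the point with all coordinates equal to $1$.

\smallskip
\emph{(P1) holds.} Otherwise take $y,z,w$ as in Lemma \ref{lem:P1}. Then $J^w$ is contained in an ideal $(y^az^b)$, with $a,b\geq1$, and agrees with it in large degrees. Let $\zeta$ be a root of unity of order greater than $d$, and put $f=y^{a-1}z^{b-1}(y-z)(y-\zeta z)$. Let $I$ be generated by $wf$ and by the terms of $\T(X\setminus\{y,z\})$ that do not divide $w$. Then $S/I$ is the direct sum of $wK[y,z]/(f)$ and of the spaces $w'K[y,z]\subseteq\langle\cN\rangle$, for the proper divisors $w'$ of $w$.

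In degree $a+b-2+k$, the terms outside $(y^az^b)$ span $K[y,z]/(f)$ if $k\leq0$. If $k>0$, they span it exactly when $y^k$ and $z^k$ are independent modulo $(y-z)(y-\zeta z)$, that is, when $\zeta^k\neq1$. So $\cN$ spans $S/I$ in degree $d$ but not in all degrees, against \eqref{eq:hyp}.

\smallskip
\emph{All roots have degree less than $d$.} Otherwise, by Lemma \ref{lem:roots}(iii), there is a root $u$ of degree $d$. Restrict to the variables dividing $u$, and let $I$ be generated by the forms of $J+(u)$ that vanish at $p$. Then $\cN_d$ spans $(S/I)_d$. In large degrees $J+(u)$ agrees with $J$, so $I$ has codimension one in $J$ there. This contradicts \eqref{eq:hyp}.

\smallskip
\emph{The sets $Y(u)$ form a chain.} Suppose that two roots $u,u'$ have incomparable sets, and restrict to $V=X\setminus(Y(u)\cap Y(u'))$. Replace $u$ and $u'$ by multiples that are maximal unbounded $V$-roots. The sets $Y=Y(u)\cap V$ and $Y'=Y(u')\cap V$ are non-empty and disjoint. Choose $\gamma\in u\,\T(Y)$ and $\gamma'\in u'\,\T(Y')$ of degree $d$. By maximality and the previous step, the terms of $\cN$ in $J+(\gamma,\gamma')$ are those of $\gamma\,\T(Y)\cup\gamma'\,\T(Y')$.

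Some $x\in V\setminus(Y\cup Y')$ has different exponents in $\gamma$ and $\gamma'$. Otherwise deleting the variables $Y\cup Y'$ from either term would give a common divisor $w$ with $Y(w)\supseteq Y\cup Y'$, and then $Y(\gamma)=Y(w)\supseteq Y'$. Fix $\lambda\neq0,1$. Let $q$ be the point with coordinates $\lambda$ on $Y'$, $\mu$ at $x$ and $1$ elsewhere, where $\mu\neq0$ is chosen so that $\gamma(q)=\lambda\gamma'(q)$. Let $I$ be generated by the forms of $J+(\gamma,\gamma')$ that vanish at $p$ and $q$.

The values of $\gamma$ and $\gamma'$ at $(p,q)$ are independent vectors, so $\cN_d$ spans $(S/I)_d$. In degree $d+1$, all the terms of $\cN$ in $J+(\gamma,\gamma')$ have the values $(1,\gamma(q))$. For $z\in Y'$, the term $\gamma z$ has the values $(1,\lambda\gamma(q))$, so $\gamma z\notin I+\langle\cN\rangle$. This contradicts \eqref{eq:hyp}.

\smallskip
Now order the variables so that every $Y(u)$ is an initial segment. Let $\alpha\in B_J$, $x=\min(\alpha)$ and $x'>x$, and suppose that $\gamma=x'\alpha/x\in\cN$. Since $\gamma$ is not a root, $Y(\gamma)$ contains a variable dividing $\gamma$, hence it contains $x$. But $x\gamma\in J$. So $\gamma\in J$, and $J$ is stable.
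\end{proof}

\section*{Appendix: an example in rank one}

We show that, for ideals generated in several degrees, rank one is not enough in Theorem \ref{thm:range} and Corollary \ref{cor:minimal}. Over any field $K$, let
$$J=(s^3,\ s^2t,\ st^2,\ t^5,\ s^2y,\ sty,\ stz^2,\ t^4z^3,\ t^4z^2y)\subset K[s,t,y,z].$$
The roots $s^2$, $stz$, $t^4$ have degrees $2,3,4$ and sets $\{z\}$, $\emptyset$, $\{y\}$. So (P2) fails and $J$ has no reducing set. Nevertheless, $\cN$ spans $S/(G)$ for every $B_J$-marked set $G$ of rank one.

Setting $y=z=0$ in the first four polynomials of $G$ gives a marked set over a strongly stable ideal of $K[s,t]$. By Nakayama's lemma, $S/(G)$ is generated over $K[y,z]$ by $1,s,t,t^2,t^3,s^2,st,t^4$. The products of the first five terms with $\T(\{y,z\})$ lie in $\cN$. Let $M$ be the quotient of $S/(G)$ by their span. It is generated over $K[y,z]$ by $a=s^2$, $c=st$ and $b=t^4$, to which we give the degrees $0,0,2$. We must show that $M$ is spanned by the elements $z^ka$, $c$, $zc$, $y^kb$, $y^kzb$ and $z^2b$. The last five polynomials of $G$ give
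$$ya,\,yc\in\langle za,zc\rangle,\qquad z^2c=\lambda z^2a+\mu b,\qquad z^3b,\,z^2yb\in\langle z^5a,y^3b,y^2zb\rangle,$$
for some $\lambda,\mu\in K$.

Suppose that $\mu=0$. Then the elements $z^ka$, $c$ and $zc$ span a submodule. The quotient is generated by $b$, which is killed by a marked set over the strongly stable ideal $(z^3,z^2y)$, and we are done.

Suppose that $\mu\neq0$. Let $R$ be the vector space with basis $a,c$, and choose $\phi\in\operatorname{End}(R)$ such that $yv=z\phi(v)$ in $M$ for all $v\in R$. For $v=(c-\lambda a)/\mu$ we have $b=z^2v$, and $a,v$ is a basis of $R$. So $M_m=z^mR$, which settles the degrees $m\leq4$. For $m\geq5$ our elements are the products of $z^m$ with $a$, $\phi^{m-3}v$ and $\phi^{m-2}v$. We may therefore assume that $\phi^{m-3}v$ and $\phi^{m-2}v$ lie in $Ka$.

If $\phi^{m-3}v=0$, then $\phi^2v=0$ because $\dim R=2$. If not, $Ka$ is $\phi$-stable and $\phi$ vanishes on $R/Ka$. In both cases $\phi^2v,\phi^3v\in Ka$. The relation for $z^3b$ now gives $z^5v\in Kz^5a$, and so $M_m=Kz^ma$.

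\end{document}
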